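\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Pf}{\mathrm{Pf}\,}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}

\title{Mass-deformed super Yang-Mills theory on a twisted $\T^4$ of any shape:
summing the $\Delta$-expansion of the condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the order-$|m|^2$ correction to the gaugino condensates of $SU(N)$ super Yang-Mills theory with a soft mass $m$, at one loop, on a small twisted four-torus with an arbitrary flat metric. This correction was known only to leading order in the detuning $\Delta$ from one special shape. It is governed by the regularized trace of the adjoint Green's function in the instanton of charge $1/N$. Without constructing the instanton, we show that this trace is harmonic in the reciprocal lattice vectors and equals an explicit modular integral. The known $1/\Delta$ term is one of infinitely many poles of this integral. We also correct a factor of two in the earlier condensates, show that quartic fluctuations make the result finite at $\Delta=0$, and find that the correction vanishes on $\R\times\T^3$ and on $\R^2\times\T^2$.
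\end{abstract}

\tableofcontents

\section{Introduction}

On a small four-torus with 't Hooft twists, $SU(N)$ super Yang-Mills theory is weakly coupled, and its gaugino condensate is due to a single instanton of charge $1/N$. Anber and Poppitz showed that this instanton reproduces the $\R^4$ value $16\pi^2\Lambda^3$ \cite{AP22,AP24}. In \cite{AP25} they added a soft gaugino mass $m$, obtaining the theory called SYM$^*$, and studied the first correction, of relative order $|m|^2$. Holomorphy does not protect this correction. It depends on the shape of the torus through the whole spectrum of fluctuations.

The difficulty is that the instanton is known in closed form only on ``tuned'' tori, where its field strength is constant \cite{tHooft,vanBaal,GA}. Nearby, it is a series in a detuning parameter $\Delta$ \cite{GGP,GA}. The result of \cite{AP25} is the leading term, proportional to $1/\Delta$, for rectangular tori with $0<\Delta\ll1$. The remaining terms, the point $\Delta=0$, and the limit $\R\times\T^3$ were left open. Other recent work has described the moduli spaces on tuned tori \cite{ACP,Poppitz}, studied fractional instantons numerically \cite{DP}, and approached the solution on $\R^2\times\T^2$ by the ADHM method \cite{HT}. To our knowledge, the mass correction has not been taken beyond \cite{AP25}.

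In this paper we find it for every flat torus. On $\R^4$, such corrections are computed from the explicit propagator \cite{KLM}. Here we derive differential equations for the dependence on the shape, and solve them.

Several tools are borrowed. Second-derivative identities for Green's functions and determinants are familiar from the ADHM and Nahm constructions \cite{CGOT,BvB,GK}. The regularized modular integrals are those of Harvey and Moore and of Borcherds \cite{HM,Borcherds}, and the methods used to differentiate and unfold them come from string threshold calculations \cite{DKL,OP}.

\subsection{Setup: the mass correction as the trace of a Green's function}

We use the conventions of \cite{AP25}. Gauge fields are Hermitian, the bosonic action is $\frac1{2g^2}\int\tr F_{\mu\nu}F_{\mu\nu}$, and $\Lambda^3=\mu^3e^{-8\pi^2/Ng^2}/g^2$. The partition function $Z^T=\sum_QZ_Q$ has a fixed twist $n_{34}=1$ and is summed over $n_{12}$. The sector $Q=1/N$ has $n_{12}=-1$.

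Let $G=(-D^2)^{-1}$ act on adjoint scalars in the instanton background, and let $G_0$ be the same operator in the flat background of the sector $Q=0$. At one loop \cite{AP25},
\begin{equation}\label{Z1}
\frac{Z_{1/N}}{Z_0}=\frac{16\pi^2\Lambda^3V}{g^2}\,m\,e^{i\theta/N}\,
\frac{\det(1+|m|^2G)}{\det(1+|m|^2G_0)}\,,
\end{equation}
where $V$ is the volume. The ratio of determinants is $1+|m|^2\cK+O(|m|^4)$, with
\begin{equation}\label{defT}
\cK=\cT-\cT_0\,,\qquad
\cT=\int_0^\infty dt\left(\Tr e^{tD^2}-\frac{(N^2-1)V}{(4\pi t)^2}\right).
\end{equation}
Thus $\cT$ is the $\zeta$-regularized trace of $G$, and $\cT_0$ is that of $G_0$.

The torus has positively oriented period vectors $\ell_1,\dots,\ell_4$ and reciprocal vectors $e^k$, with $e^k\cdot\ell_l=\delta^k_l$. The coordinates $u^k=e^k\cdot x$ have unit period. The flat background gives an Epstein zeta function,
\begin{equation}\label{T0}
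\cT_0=\frac1{4\pi^2}\sum_k|k_le^l|^{-2s}\Big|_{s=1}\,,\qquad
k_1,k_2\in\Z\,,\quad(k_3,k_4)\in(\tfrac1N\Z)^2\setminus\Z^2\,.
\end{equation}
Our task is to find $\cT$.

For a constant two-form $\phi=\frac12\phi_{kl}\,du^k\wedge du^l$ we write $\Pf\phi=\phi_{12}\phi_{34}+\phi_{13}\phi_{42}+\phi_{14}\phi_{23}$ and
\begin{equation}
\phi\cdot\phi'=\int\phi\wedge\phi'\,,\qquad
\|\phi\|^2=\int\phi\wedge*\phi\,,\qquad
\Delta(\phi)=\sqrt{\|\phi\|^2-2\,\Pf\phi}\,.
\end{equation}
The detuning $\Delta(\phi)$ vanishes exactly when $\phi$ is self-dual. We regard the twist as an integral two-form $n$, with $\Pf n=-1$ and $n\cdot n=-2$.

\subsection{Structure of this paper}

{\bf The exact trace.} Sections \ref{sec:inst} and \ref{sec:harm} establish four properties of $\cT$, labelled P1--P4. Section \ref{sec:solve} shows that at most one function has them, and that the modular integral does. These sections make no approximation. Their main outside inputs are the index theorem and Uhlenbeck compactness.

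\smallskip\noindent
{\bf The physics.} Sections \ref{sec:obs} and \ref{sec:limits} apply the result to SYM$^*$, at leading order in the weak-coupling expansion.

\subsection{Summary of results and comments}

Let $\tau=\tau_1+i\tau_2$ and $q=e^{2\pi i\tau}$. In terms of the Dedekind function $\eta$ and the Eisenstein series $E_2=1-24q-\dots$, define
\begin{align}
\kappa_{\alpha\beta}(\tau,z)&=\frac1{\eta^3}\sum_{k\in\Z+\frac12}(-1)^{k-\frac12}\,
q^{\frac12(k+\alpha)^2}e^{2\pi i[(k+\alpha)z+(k+\frac\alpha2)\beta]}\,,\label{kappa}\\
f_{\alpha\beta}(\tau)&=\Big[2\kappa_{\alpha\beta}'^{\,2}-3\kappa_{\alpha\beta}\kappa_{\alpha\beta}''
+\tfrac14E_2\,\kappa_{\alpha\beta}^2\Big]_{z=0}\,,\qquad {}'=\frac1{2\pi i}\frac\partial{\partial z}\,,\label{f}\\
\Theta_{\alpha\beta}(\tau)&=\sum_ce^{-2\pi i\beta(c\cdot n+\alpha)}\,
q^{\Pf\phi}\,e^{-\pi\tau_2\Delta(\phi)^2}\,,\qquad\phi=c-\alpha n\,,\label{Theta}
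\end{align}
where $c$ runs over all integral two-forms. Our main result is the following. \emph{For every $N\ge2$, every flat torus and every irreducible self-dual field in the sector $Q=1/N$,}
\begin{equation}\label{main}
\boxed{\;\cT=\cI\equiv\frac{\sqrt V}{8\pi}\lim_{T\to\infty}\Bigg[
\int_{\mathcal F_T}\frac{d\tau_1d\tau_2}{\sqrt{\tau_2}}\sum_{(\alpha,\beta)\ne(0,0)}
f_{\alpha\beta}\,\Theta_{\alpha\beta}-4(N-1)\sqrt T\Bigg].\;}
\end{equation}
Here $\alpha,\beta\in\{0,\frac1N,\dots,\frac{N-1}N\}$, and $\mathcal F_T=\{|\tau|\ge1,\ |\tau_1|\le\frac12,\ \tau_2\le T\}$. Irreducible means that $D^2$ has no zero mode.

Let $\langle\dots\rangle_0$ be the $\theta$-independent perturbative expectation value. To first order in $\Lambda^3$ and through second order in the mass, the condensate is
\begin{equation}\label{cond}
\langle\tr\lambda\lambda\rangle-\langle\tr\lambda\lambda\rangle_0
=16\pi^2\Lambda^3\Big[(1+2|m|^2\cK)\,e^{i\theta/N}+m^{*2}\bar\cK\,e^{-i\theta/N}\Big].
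\end{equation}
Here $\bar\cK$ is $\cK$ for the mirror torus, in which the component of $\ell_1$ along $\ell_2,\ell_3,\ell_4$ is reversed. For a rectangular torus $\bar\cK=\cK$, and the instanton contributions to the scalar and pseudo-scalar condensates are
\begin{align}
\langle\tr\bar\Psi\Psi\rangle_{\rm inst}&=32\pi^2\Lambda^3\Big[(1+2|m|^2\cK)\cos\frac\theta N
+\cK\,{\rm Re}\big(m^2e^{i\theta/N}\big)\Big],\label{scalar}\\
-i\langle\tr\bar\Psi\gamma_5\Psi\rangle_{\rm inst}&=-32\pi^2\Lambda^3\Big[(1+2|m|^2\cK)\sin\frac\theta N
-\cK\,{\rm Im}\big(m^2e^{i\theta/N}\big)\Big].\label{pseudo}
\end{align}
We add five comments.
\begin{enumerate}
\item The function $\cK$ has a pole on each tuned locus. These loci are labelled by an integer $0<r<N$ and a flux $\Phi$, listed in section \ref{sec:tuned}. Near one of them,
\begin{equation}\label{pole}
\cK=\frac{r(N-r)\sqrt V}{4\pi\Delta(\Phi)}+O(1)\,.
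\end{equation}
For 't Hooft's solution on a rectangular torus, $r=1$ and $\Delta(\Phi)=|\Delta|$, where $\Delta=[(N-1)L_3L_4-L_1L_2]/\sqrt V$. This pole is the coefficient found in \cite{AP25}. Equation (\ref{main}) gives all the other orders in $\Delta$, for both signs of $\Delta$, and holds far from $\Delta=0$.

\item Where (\ref{cond})--(\ref{pseudo}) have $1+2|m|^2\cK$, the formulae of \cite{AP25} have $1+|m|^2\cK$. We locate the difference in section \ref{sec:detobs}.

\item The Gaussian approximation requires $\Delta(\Phi)\gg g$. For $\Delta(\Phi)\lesssim g$, to leading order in $g$, the pole (\ref{pole}) is replaced by
\begin{equation}\label{erf}
\cK=\frac{r(N-r)\sqrt V}{4\pi\Delta(\Phi)}\;
{\rm erf}\!\left(\frac{2\pi\Delta(\Phi)}{g\sqrt{Nr(N-r)}}\right)
\ \xrightarrow{\ \Delta(\Phi)\to0\ }\ \frac1g\sqrt{\frac{r(N-r)V}{\pi N}}\,.
\end{equation}
The massless condensate is $16\pi^2\Lambda^3e^{i\theta/N}$ on a tuned torus as well.

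\item On long tori, (\ref{main}) becomes the exponentially convergent series (\ref{series}). It shows that $\cK\to0$ on $\R\times\T^3$, for every shape of $\T^3$.

\item We do not compute the terms of order $|m|^4$ or $\Lambda^6$, or higher loops.
\end{enumerate}

\section{The minimal instanton on a general torus: tuned, detuned, and long}\label{sec:inst}

Adjoint fields have the inner product $\langle X,X'\rangle=\int\tr XX'$, with vector indices summed. We write $\hat X=i[X,\,\cdot\,]$, so that $[D_\mu,D_\nu]=\hat F_{\mu\nu}$ and ${\rm tr}_{\rm adj}\hat X^2=-2N\,\tr X^2$. Let $I^0=1$, and let $I^i=\bar\eta^i$ be the anti-self-dual 't Hooft matrices. The four $I^A$ multiply like quaternion units, up to signs, and $I^Av$ is an orthonormal frame for every unit vector $v$. Self-duality means $I^i_{\mu\nu}F_{\mu\nu}=0$.

We use two standard facts \cite{DK}.
\begin{itemize}
\item The operator $a\mapsto I^A_{\mu\nu}D_\mu a_\nu$, whose kernel consists of the bosonic zero modes, has index $4NQ=4$. Its cokernel is four copies of $\ker D^2$.
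\item A sequence of self-dual fields of bounded action, on converging metrics, has a subsequence that converges smoothly up to gauge transformations, except at finitely many points. At each such point at least one unit of topological charge concentrates. Since $Q<1$, there are no such points here.
\end{itemize}

\subsection{Tuned tori and reducible solutions}\label{sec:tuned}

Adding the constant $U(1)$ flux $2\pi n/N$ gives a $U(N)$ bundle $\cE$ with Chern character $({\rm rank},c_1,{\rm ch}_2)=(N,n,0)$. In general, the traceless part of a field with Chern character $(r,c,s)$ has charge $s-\Pf c/r$.

Suppose that the solution is reducible. Then $\cE$ is a sum of irreducible blocks $\cE_i$ with characters $(r_i,c_i,s_i)$ and $r_i<N$. The traceless part of a block is self-dual, and its charge is a multiple of $1/r_i$ not exceeding $1/N$. It is therefore flat. The $U(1)$ flux of a block, minus $2\pi n/N$, is closed and self-dual, hence constant. The integers
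\[
{\rm ch}_2(\cE_i\otimes\cE_j^*)=r_ir_j\,\Pf(c_i/r_i-c_j/r_j)
\]
are then nonnegative, and vanish only for blocks of equal flux. Their sum over $i<j$ is $\frac12{\rm ch}_2(\cE\otimes\cE^*)=1$. Three or more blocks would give either no nonzero term or at least two. So there are two blocks, with characters $(r,c,s)$ and $(N-r,n-c,-s)$, where
\begin{equation}\label{walls}
0<r<N\,,\qquad\Pf c=rs\,,\qquad c\cdot n=Ns-1\,.
\end{equation}
Put $\Phi=Nc-rn$, so that $\Pf\Phi=r(N-r)$. The $SU(N)$ field strength is
\begin{equation}\label{const}
F^{(0)}=\frac{2\pi\Phi}{r(N-r)}\,Y\,,\qquad
Y=\frac1N\,{\rm diag}\big((N-r)1_r,\,-r\,1_{N-r}\big)\,,\qquad\|Y\|^2=\frac{r(N-r)V}N\,.
\end{equation}
Conversely, if $(r,c,s)$ obeys (\ref{walls}), so does the complementary triple. Twist eaters exist for both blocks \cite{tHooft}, and (\ref{const}) is self-dual when $\Delta(\Phi)=0$. These are the solutions of \cite{tHooft,GA}.

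We call a torus tuned if $\Delta(\Phi)=0$ for some triple (\ref{walls}), and detuned otherwise. Each tuned locus is a smooth submanifold of codimension three. Only finitely many meet a compact set of shapes, since $\|\Phi\|^2=2r(N-r)$ on them.

On a tuned torus, \emph{every} solution has the form (\ref{const}). We adapt the argument of Braam and van Baal \cite{BvB}. Let $\cE$ be any solution, and let $\cE_1$ be the irreducible block $(r,c,s)$. The bundle $\cE_1\otimes\cE^*$ is self-dual, with character $(rN,\Phi,1)$. Couple it to constant $U(1)$ Wilson lines. If it never had a covariantly constant section, its Dirac operator would have exactly one zero mode for each Wilson line. These modes would form a line bundle on the dual torus, with $\Pf c_1=\Pf\Phi=r(N-r)$ and ${\rm ch}_2=rN$ by the family index theorem. This is impossible, because a line bundle has ${\rm ch}_2=\Pf c_1$. Hence $\cE$ contains $\cE_1$ as a block, up to a Wilson line. It also follows that different tuned loci are disjoint.

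\subsection{Detuned tori}\label{sec:detuned}

On a detuned torus every solution is irreducible. The cokernel vanishes, and there are exactly four zero modes. They are the translations $F_{\sigma\mu}$, labelled by $\sigma$, and self-duality gives
\begin{equation}\label{norm}
\int\tr F_{\sigma\mu}F_{\rho\mu}=\frac{4\pi^2}N\,\delta_{\sigma\rho}\,.
\end{equation}
By compactness and the implicit function theorem, the solutions modulo translations form a finite covering of the space of detuned metrics. This space is connected and simply connected, since it is a contractible space minus a set of codimension three. Each sheet of the covering therefore defines a single-valued function $\cT$. We fix any one sheet. A change of lattice basis that preserves $n$ modulo $N$ permutes these finitely many functions. We obtain:

\smallskip\noindent
{\bf P1.} \emph{$\cT(e^1,\dots,e^4)$ is smooth on detuned tori, rotation invariant, homogeneous of degree $-2$, and invariant under a finite-index subgroup of $SL(4,\Z)$.}

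\subsection{The lowest eigenvalue near a tuned torus}\label{sec:low}

As the torus approaches a tuned one, the solution approaches (\ref{const}), by compactness and section \ref{sec:tuned}. In the limit, $\ker D^2$ is spanned by $Y$. So only one eigenvalue $\omega_0^2$ of $-D^2$ becomes small, and $\cT=\omega_0^{-2}+O(1)$.

The limiting field has eight bosonic zero modes. Four are constants along $Y$, and four are off-diagonal. Write $A=A^{(0)}+a$ with $D^{(0)}_\mu a_\mu=0$, absorbing the constant modes in $A^{(0)}$. Self-duality reads
\begin{equation}\label{sd}
\zeta_iY+I^i_{\mu\nu}\Big(D^{(0)}_\mu a_\nu+\frac i2[a_\mu,a_\nu]\Big)=0\,,\qquad
|\vec\zeta\,|=\frac{2\pi\Delta(\Phi)}{r(N-r)\sqrt V}\,,
\end{equation}
where $\zeta_iY=\frac12I^i_{\mu\nu}F^{(0)}_{\mu\nu}$. The inner product with $Y$ gives
\begin{equation}\label{chi}
\zeta_i=\chi_i(a)\,,\qquad\chi_i(a)\equiv-\frac{\langle\hat Ya,I^ia\rangle}{2\|Y\|^2}\,.
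\end{equation}
Thus $\zeta=O(a^2)$, and (\ref{sd}) implies $a=w+O(a^2)$, with $w$ an off-diagonal zero mode. The four fields $I^Aw$ are an orthogonal basis of these modes. The field $\hat Yw$ is such a mode, is orthogonal to $w$, and has norm $\|w\|$. Therefore
\begin{equation}\label{hopf}
|\vec\chi(w)|=\frac{\|w\|^2}{2\|Y\|^2}\,.
\end{equation}
The term of $-D^2$ linear in $a$ annihilates $Y$, so to leading order $\omega_0^2=\|\hat wY\|^2/\|Y\|^2=2|\vec\zeta\,|$. For 't Hooft's solution this agrees with \cite{AP25}. We obtain:

\smallskip\noindent
{\bf P2.} \emph{Near each tuned locus, $\cT=\dfrac{r(N-r)\sqrt V}{4\pi\Delta(\Phi)}\,(1+o(1))$, locally uniformly.}

\subsection{Long tori}\label{sec:long}

Take any lattice basis. Let $\ell_2,\ell_3,\ell_4$ span a lattice $\Gamma\subset\R^3$ of covolume $V_3$, and write $\ell_1=(L_1,\vec t\,)$, so that $V=L_1V_3$. Split a two-form into the vectors
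\[
\vec\phi_B=\phi_{34}\vec\ell_2+\phi_{42}\vec\ell_3+\phi_{23}\vec\ell_4\,,\qquad
\vec\phi_E\cdot\vec\ell_j=\phi_{1j}\,,\qquad\Pf\phi=\vec\phi_E\cdot\vec\phi_B\,.
\]
Since $\vec n_E\cdot\vec n_B=-1$, the vector $\vec n_B$ is primitive. The lattice $\Gamma'=\Gamma+\Z\,\vec n_B/N$ contains $\Gamma$ with index $N$.

The flat fields on this twisted $\T^3$ are built from clock and shift matrices, and their adjoint spectrum has a gap $\mu_0^2>0$. The adjoint trace of the holonomy along $\vec\ell\in\Gamma$ is $N^2-1$ if $\vec\ell\in N\Gamma'$, and $-1$ otherwise. Insert $t^{-\epsilon}$ in (\ref{defT}), sum over images, and continue to $\epsilon=0$. This gives the value of $\cT$ per unit volume in the flat field on $\R\times\T^3$:
\begin{equation}\label{rho}
\varrho=\frac{\zeta_{\Gamma'}(1)-\zeta_\Gamma(1)}{4\pi^2}\,,\qquad
\zeta_\Gamma(s)=\sum_{\vec a\in\Gamma\setminus0}|\vec a|^{-2s}\,.
\end{equation}

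\noindent
{\bf P3.} \emph{In every lattice basis, $\cT=V\varrho+o(L_1)$ as $L_1\to\infty$, uniformly in $\vec t$ and locally uniformly in $\Gamma$.}
\smallskip

To prove this, apply compactness to slabs of fixed length in $x_1$. It bounds $F$ and its covariant derivatives independently of $L_1$. It also shows that a slab of sufficiently small action is close to a flat field. The total action is fixed. Hence, for any given slab length and accuracy, the slab centered at $x_1$ is nearly flat for all $x_1$ outside a set $B$ of bounded measure.

Next we need a uniform gap. For an adjoint field $X$, let $\nu(x_1)$ be its norm on the slice at $x_1$. By Kato's inequality,
\[
\|DX\|^2\ge\int\dot\nu^2\,dx_1+\frac{\mu_0^2}2\int_{x_1\notin B}\nu^2\,dx_1\ge C\|X\|^2\,.
\]
The constant $C>0$ is independent of $L_1$, because at least half of every interval of some fixed length lies outside $B$.

The integrand of (\ref{defT}), divided by $V$, is now bounded by a constant for $t\le1$, by the heat kernel expansion. For $t\ge1$ it is bounded by a multiple of $e^{-Ct}+t^{-2}$. At fixed $t$ it tends to its value in the flat field, by locality of the heat kernel. Dominated convergence gives P3.

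\section{Varying the shape: the trace is harmonic}\label{sec:harm}

The fourth property is special to the minimal charge.

\smallskip\noindent
{\bf P4.} \emph{On detuned tori, $\Box_{kl}\cT=0$ for all $k,l$, where $\Box_{kl}=\partial^2/\partial e^k_\mu\,\partial e^l_\mu$.}
\smallskip

Fix real numbers $\xi^k$ and consider $e^k(y)=e^k+\xi^ky$, with $y\in\R^4$. Since $\Box_{kl}$ is symmetric, it suffices to prove $\Box_y\cT=0$ at $y=0$. We let operators act in the coordinates $u^k$, so that $D_\mu=e^k_\mu\mathcal D_k$ with $\mathcal D_k=\partial/\partial u^k+\hat A_k$.

\subsection{The second variation of the Green's function}

Take a smooth family of solutions, and put $\nabla_\nu=\partial/\partial y_\nu+\hat\Omega_\nu$, acting on operators by commutator. Then
\[
Z_{\nu\mu}\equiv\nabla_\nu D_\mu=\delta_{\nu\mu}\,\xi^k\mathcal D_k+\hat a_{\nu\mu}\,,
\]
where $a_{\nu\mu}$ is the variation of the gauge field. Because $D^2$ is invertible, we can choose $\Omega_\nu$ so that $[D_\mu,Z_{\nu\mu}]=0$. Together with the derivative of the self-duality equation, this gives
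\begin{equation}\label{lin}
I^A_{\mu\rho}[D_\mu,Z_{\nu\rho}]=0\,,\qquad A=0,1,2,3\,.
\end{equation}

We use the freedom to translate the solution twice. First, a translation linear in $y$ makes each $a_\nu$ orthogonal to the zero modes at $y=0$. A solution of (\ref{lin}) of the form $v_\mu\xi^k\mathcal D_k+\hat a_\mu$, with this orthogonality, is determined by $v$. All these conditions are preserved by the $I^A$. Thus, in a frame $I^Av$ of $y$-space, the four derivatives are
\begin{equation}\label{quat}
\nabla_AD_\mu=(I^AZ)_\mu\,,\qquad Z_\mu=v_\mu\,\xi^k\mathcal D_k+\hat a_\mu\,.
\end{equation}
Second, apply $\nabla_\nu$ to (\ref{lin}) and sum over $\nu$. The term quadratic in $Z$ vanishes. For $A=0$ this is immediate, and for $A=i$ it follows from $\sum_B(I^B)^TI^iI^B=0$. Since $e^k$ is linear in $y$, we have $\nabla^2D_\mu=\hat b_\mu$ for an adjoint field $b_\mu$, which is therefore a zero mode. A translation proportional to $|y|^2$ removes it. So we may take $\nabla^2D_\mu=0$ at $y=0$.

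It follows that $\nabla_A(D^2)=2(I^AZ)\cdot D=2D\cdot(I^AZ)$ and $\nabla^2(D^2)=8Z_\mu Z_\mu$. By self-duality, the ranges of the four operators $I^AD$ are mutually orthogonal. Their complement consists of the zero modes, with projector $P$. Hence
\[
\sum_A(I^AD)_\mu\,G\,(I^AD)_\nu=P_{\mu\nu}-\delta_{\mu\nu}\,,
\]
and
\begin{equation}\label{boxG}
\nabla^2G=2G\,\nabla_A(D^2)\,G\,\nabla_A(D^2)\,G+G\,\nabla^2(D^2)\,G=8\,GZ_\mu P_{\mu\nu}Z_\nu G\,.
\end{equation}
The right-hand side has finite rank.

To find its trace, vary the Yang-Mills equation $[D_\mu,[D_\mu,D_\sigma]]=0$. The Jacobi identity and $[D_\mu,Z_\mu]=0$ give $[D_\mu,[D_\mu,Z_\sigma]]=2[Z_\mu,\hat F_{\sigma\mu}]$. The term $\xi^k\mathcal D_k$ drops out of the left side, again by the Yang-Mills equation. So $D^2a_\sigma=2Z_\mu F_{\sigma\mu}$, that is, $GZ_\mu F_{\sigma\mu}=-\frac12a_\sigma$. Using (\ref{norm}) and the antisymmetry of the operators $Z_\mu$, we get
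\begin{equation}\label{zeromodes}
\Tr\nabla^2G=-8\cdot\frac N{4\pi^2}\sum_\sigma\|GZ_\mu F_{\sigma\mu}\|^2=-\frac N{2\pi^2}\,\|a\|^2\,.
\end{equation}

\subsection{The contribution of the regulator}

The kernel of $G$ with respect to $d^4u$ is
\[
G(u,u')=S\,\cW(u,u')+R(u,u')\,,\qquad S=\frac V{4\pi^2|\delta x|^2}\,.
\]
Here $\delta x=(u-u')^k\ell_k$, and $\cW$ is the adjoint Wilson line along the straight segment. The term $S\cW$ is the $t$-integral of the leading term of the heat kernel. The next heat kernel coefficient vanishes at $u=u'$ for every $y$. Therefore $R$ and its $y$-derivatives are continuous at $u=u'$, and $\cT=\int d^4u\,{\rm tr}_{\rm adj}R(u,u)$. It follows that
\begin{equation}\label{split}
\Box_y\cT=\Tr\nabla^2G-\int d^4u\,\lim_{u'\to u}{\rm tr}_{\rm adj}\big[\cW^{-1}\nabla^2(S\cW)\big]\,.
\end{equation}

The function $S$ is the Fourier transform in $k$ of $|k_le^l+(k_l\xi^l)y|^{-2}$, so $\Box_yS=0$. The matrix $\cW^{-1}\nabla_A\cW$ lies in the Lie algebra and is traceless for every $y$. This removes the cross term, and also gives ${\rm tr}_{\rm adj}\,\cW^{-1}\nabla^2\cW=\sum_A{\rm tr}_{\rm adj}(\cW^{-1}\nabla_A\cW)^2$. By (\ref{quat}),
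\[
\cW^{-1}\nabla_A\cW=-\delta x\cdot I^A\hat a+O(\delta x^2)\,,\qquad
\sum_A(\delta x\cdot I^A\hat a)^2=|\delta x|^2\,\hat a_\mu\hat a_\mu\,.
\]
The integral in (\ref{split}) is thus $\frac1{4\pi^2}(-2N)\|a\|^2$. It equals (\ref{zeromodes}), which proves P4.

The cancellation used $Q=1/N$ twice: translations exhaust the zero modes, and their norm is (\ref{norm}).

\section{Solving for the trace: uniqueness and the modular integral}\label{sec:solve}

\subsection{The four properties determine the function}

Let $h$ be the difference of two functions with properties P1--P4. It is harmonic on the detuned part of $\{\det e>0\}\subset\R^{16}$. Near a tuned locus, which has codimension three, it is $o(1/{\rm distance})$. Such a singularity is removable. So $h$ is smooth, and $\Box_{kl}h=0$, for all tori. By P3, in every lattice basis and locally uniformly,
\begin{equation}\label{decay}
\epsilon\,h(\epsilon e^1,e^2,e^3,e^4)\to0\quad\text{as }\epsilon\to0\,.
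\end{equation}
We show that $h=0$.

By P1, $h$ is periodic in the shears $e^4\to e^4+b_1e^1+b_2e^2+b_3e^3$. Consider a nonconstant Fourier component $h_\nu$. After an $SL(3,\Z)$ change of basis, it depends on the shears as $e^{i\nu b_3}$, with $\nu\ne0$. Averaging over shears preserves (\ref{decay}) and the system $\Box_{kl}h=0$, so $h_\nu$ obeys both.

Let $\Pi$ be the plane of $e^1,e^2$. Identify $\Pi^\perp$ with $\mathbb C$, let $z_3,z_4$ be the projections of $e^3,e^4$ on it, and put
\[
\rho=\frac{z_4}{z_3}\,,\qquad\sigma=\frac{e^1\cdot e^2+i|e^1\wedge e^2|}{|e^1|^2}\,.
\]
\begin{enumerate}
\item The equation $\Box_{44}h_\nu=0$ gives $h_\nu=e^{i\nu\rho}\varphi_++e^{i\nu\bar\rho}\varphi_-$, where $\varphi_\pm$ depend only on $e^1,e^2,e^3$.

\item On this function, $\Box_{34}=2(\partial_{z_4}\partial_{\bar z_3}+\partial_{\bar z_4}\partial_{z_3})$. Hence $\partial_{\bar z_3}\varphi_+=\partial_{z_3}\varphi_-=0$. By rotation invariance, $\varphi_\pm$ do not depend on the phase of $z_3$. So they do not depend on $z_3$.

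\item The equation $\Box_{33}h_\nu=0$ now says that $\varphi_\pm$ are harmonic in the component of $e^3$ along $\Pi$. They are doubly periodic in it by P1, hence constant. Rotation invariance and homogeneity give $\varphi_\pm=g_\pm(\sigma)/|e^1\wedge e^2|$.

\item Evaluate $\Box_{22}h_\nu=0$ at a point with $e^3,e^4\in\Pi^\perp$. Moving $e^2$ within $\Pi$ does not change $\rho$. Moving it by $\delta\in\Pi^\perp$ changes the squared projected length of $x\in\Pi^\perp$ by $-{\rm const}\,(x\cdot\delta)^2+O(\delta^4)$. The gradient of this change vanishes at $\delta=0$, and its Laplacian is proportional to $|x|^2$, a pure rescaling. So $\rho$ has vanishing gradient and Laplacian there, and $\Box_{22}\varphi_\pm=0$. For $|e^1|=1$ we have $\Box_{22}(g/\sigma_2)=(\partial_{\sigma_1}^2+\partial_{\sigma_2}^2)g/\sigma_2$. Thus $g_\pm$ are harmonic on the upper half-plane.

\item The functions $g_\pm$ are invariant under a finite-index subgroup of the $SL(2,\Z)$ acting on $(e^1,e^2)$. By (\ref{decay}), applied in every basis of this pair, they tend to zero at every cusp. The maximum principle gives $g_\pm=0$.
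\end{enumerate}
So $h$ is invariant under all real shears of $e^4$, and likewise of each $e^k$. These shears generate $SL(4,\R)$, hence $h=C\sqrt V$. Finally, $\Box_{11}\sqrt V=\frac34|\ell_1|^2\sqrt V$ forces $C=0$.

It remains to verify P1--P4 for $\cI$.

\subsection{Modular invariance of the integrand}

Appendix \ref{app:f} shows that
\begin{equation}\label{fmod}
\begin{aligned}
f_{\alpha\beta}(\tau+1)&=f_{\alpha,\beta+\alpha}(\tau)\,,&\qquad
f_{\alpha\beta}(-1/\tau)&=f_{\beta,-\alpha}(\tau)\,,\\
f_{\alpha+1,\beta}&=e^{-2\pi i\beta}f_{\alpha\beta}\,,&
f_{\alpha,\beta+1}&=e^{2\pi i\alpha}f_{\alpha\beta}\,,
\end{aligned}
\end{equation}
and that, up to positive powers of $q$,
\begin{equation}\label{fexp}
f_{0\beta}=2+\dots\,,\qquad
f_{\alpha\beta}=\alpha(1-\alpha)\,e^{2\pi i(\alpha-1)\beta}\,q^{-\alpha(1-\alpha)}+\dots\quad(0<\alpha<1)\,.
\end{equation}

In the notation of section \ref{sec:long},
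\[
\|\phi\|^2=\frac{V_3}{L_1}\Big|\vec\phi_E-\frac{\vec\phi_B\times\vec t}{V_3}\Big|^2+\frac{L_1}{V_3}|\vec\phi_B|^2\,.
\]
Put $\vec b=\vec\phi_B$, use $c\cdot n+\alpha=\phi\cdot n-\alpha$, and Poisson resum (\ref{Theta}) over $\vec\phi_E$. The result is
\begin{equation}\label{poisson}
\sqrt V\tau_2^{3/2}\Theta_{\alpha\beta}=L_1^2
\sum_{\substack{\vec a\in\Gamma-\beta\vec n_B\\ \vec b\in\Gamma-\alpha\vec n_B}}
e^{2\pi i(\alpha\vec a-\beta\vec b)\cdot\vec n_E+i\vec p\cdot\vec t}\,
\exp\Big(-\frac{\pi L_1}{V_3\tau_2}|\vec a+\tau\vec b|^2\Big)\,,\qquad
\vec p=\frac{2\pi\,\vec a\times\vec b}{V_3}\,.
\end{equation}
The substitutions $(\vec a,\vec b)\to(\vec a+\vec b,\vec b)$ and $(\vec a,\vec b)\to(-\vec b,\vec a)$ show that (\ref{poisson}) obeys the first line of (\ref{fmod}). Each of its terms obeys the second line with the opposite phases. So $\tau_2^{3/2}\sum f_{\alpha\beta}\Theta_{\alpha\beta}$ is modular invariant. In each term of this sum we may choose the representatives $\alpha=\vec b\cdot\vec n_E$ and $\beta=\vec a\cdot\vec n_E$, which removes the first phase in (\ref{poisson}).

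\subsection{Convergence and poles: P1 and P2}

For $\tau_2>1$, the $\tau_1$-integral of $\sum f_{\alpha\beta}\Theta_{\alpha\beta}$ is $\sum_\phi C(\phi)e^{-\pi\tau_2\Delta(\phi)^2}$. Here $C(\phi)$ is the coefficient of $q^{-\Pf\phi}$ in $\sum_\beta e^{-2\pi i\beta(c\cdot n+\alpha)}f_{\alpha\beta}$. It grows more slowly than any exponential of $|\Pf\phi|$. It vanishes unless $\Pf\phi\le\frac14$, and then $\Delta(\phi)^2\ge\|\phi\|^2-\frac12$. The sum and the $\tau_2$-integral therefore converge locally uniformly, with their derivatives, apart from terms with $\Delta(\phi)=0$.

The term $\phi=0$ has $C(0)=2(N-1)$, and its divergence is the one subtracted in (\ref{main}). Any other self-dual $\phi$ has $\Pf\phi>0$. By (\ref{fexp}), it contributes only if
\[
\alpha=\frac rN\ne0\,,\qquad c\cdot n\equiv-1\ ({\rm mod}\ N)\,,\qquad\Pf\phi=\alpha(1-\alpha)\,,
\]
and then $C(\phi)=N\alpha(1-\alpha)$. Since $\Pf\phi=\Pf c-\alpha\,c\cdot n-\alpha^2$, these are precisely the conditions (\ref{walls}), with $\phi=\Phi/N$. The complementary triple gives $-\phi$. The two terms contribute
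\[
\frac{\sqrt V}{8\pi}\cdot\frac{2N\alpha(1-\alpha)}{\Delta(\phi)}+O(1)=\frac{r(N-r)\sqrt V}{4\pi\Delta(\Phi)}+O(1)\,,
\]
which is P2.

Rotation invariance and homogeneity are manifest. A change of basis congruent to $1$ modulo $N^2$ changes $n$ by a multiple of $N^2$. In (\ref{Theta}), this is absorbed by shifting $c$ by a multiple of $N$. This gives P1.

\subsection{Unfolding on long tori: P3}

Insert (\ref{poisson}) in (\ref{main}). The sum now runs over pairs $\vec a,\vec b\in\Gamma'$ that are not both in $\Gamma$. On the fundamental domain, $|f_{\alpha\beta}|\le Ce^{\pi\tau_2/2}$. For large $L_1$, the terms with $\vec b\ne0$ therefore converge absolutely, and we may unfold each $SL(2,\Z)$ orbit.

Collinear pairs can be brought to $\vec b=0$, $\vec a\in\Gamma'\setminus\Gamma$, and the domain unfolds to the strip $|\tau_1|\le\frac12$. Since $\int d\tau_1f_{0\beta}=2$, they give
\[
\frac{L_1^2}{4\pi}\int_0^T\frac{d\tau_2}{\tau_2^2}\sum_{\vec a\in\Gamma'\setminus\Gamma}e^{-\pi L_1|\vec a|^2/V_3\tau_2}
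-\frac{(N-1)\sqrt{VT}}{2\pi}\ \longrightarrow\ \frac V{4\pi^2}\big[\zeta_{\Gamma'}(1)-\zeta_\Gamma(1)\big]=V\varrho\,.
\]
The subtraction removes the only power divergence, and so implements the analytic continuation of the zeta functions.

Every other orbit unfolds to two copies of the upper half-plane. Its Gaussian is $\exp(-L_1|\vec p\,|\cosh d)$, where $d$ is the hyperbolic distance from $\tau$ to
\[
U=\frac{-\vec a\cdot\vec b+i|\vec a\times\vec b|}{|\vec b|^2}\,.
\]
The average of the holomorphic function $f$ on a circle around $U$ is $f(U)$. The radial integral is $2\pi e^{-L_1|\vec p|}/(L_1|\vec p\,|)$. Therefore
\begin{equation}\label{series}
\cI=V\varrho+\frac{L_1}2\sum_{[\vec a,\vec b]}\frac{e^{-L_1|\vec p|+i\vec p\cdot\vec t}}{|\vec p\,|}\;
f_{\vec b\cdot\vec n_E,\ \vec a\cdot\vec n_E}(U)\,,
\end{equation}
where the sum is over the oriented rank-two sublattices of $\Gamma'$ not contained in $\Gamma$.

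Choose $U$ in the fundamental domain. Then (\ref{fexp}) gives
\begin{equation}\label{Lstar}
|f(U)|\le Ce^{L_*|\vec p|}\,,\qquad
L_*=V_3\max_{0<\alpha<1}\ \max_{\vec b\in\Gamma-\alpha\vec n_B}\frac{\alpha(1-\alpha)}{|\vec b|^2}\,.
\end{equation}
The number of sublattices grows as a power of $|\vec p\,|$. So the sum is exponentially small at large $L_1$, which is P3. It converges for all $L_1>L_*$, where there are no tuned tori, and by analyticity (\ref{series}) holds there. On a rectangular torus, this is the whole region $\Delta<0$.

\subsection{The differential equations: P4}

We check one term of (\ref{Theta}) at a time, so we may use a real basis. Choose it with $\xi^k\propto\delta^k_1$ and with $e^2,e^3,e^4$ orthonormal, and write $e^1=(v,\vec w)$. Then $V=1/v$. For $\phi=e^1\wedge\vec A+\vec B$,
\[
\Pf\phi=\vec A\cdot\vec B\,,\qquad s\equiv\Delta(\phi)^2=\frac{|v\vec A-\vec w\times\vec A-\vec B|^2}v\,.
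\]
Differentiating in $(v,\vec w)$ gives $v^2|\partial s|^2=s^2+4s\,\Pf\phi$ and $v^2\Box s-v\partial_vs=3s+6\,\Pf\phi$. With $X=\xi^k\ell_k$, it follows for any function $H$ that
\[
\Box_y\big[\sqrt VH(s)\big]=|X|^2\sqrt V\Big[(s^2+4s\,\Pf\phi)\,\partial_s^2+(3s+6\,\Pf\phi)\,\partial_s+\tfrac34\Big]H\,.
\]
For $H=e^{-x}$ with $x=\pi\tau_2s$, the bracket is
\[
x^2-3x+\tfrac34+4\pi\tau_2\big(x-\tfrac32\big)\Pf\phi\,.
\]
The same factor results when $\tau_2^2(\partial_{\tau_1}^2+\partial_{\tau_2}^2)$ acts on $\tau_2^{3/2}q^{\Pf\phi}e^{-x}$.

We may thus trade $\Box_y$ for the Laplacian in $\tau$ and integrate by parts. The bulk term vanishes because $f_{\alpha\beta}$ is holomorphic. By modular invariance, only the boundary $\tau_2=T$ remains. On a detuned torus, only $\phi=0$ survives there as $T\to\infty$. It contributes $\frac32C(0)\sqrt T=3(N-1)\sqrt T$, in units of $|X|^2\sqrt V/8\pi$. The subtraction in (\ref{main}) contributes $-\frac34\cdot4(N-1)\sqrt T$. These cancel, which is P4.

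This completes the proof of (\ref{main}). Note that the single constant $1/8\pi$ has reproduced both the residues in P2 and the density in P3, which were computed independently of each other.

\section{Putting the pieces together: the condensates}\label{sec:obs}

\subsection{Detuned tori}\label{sec:detobs}

The prefactor in (\ref{Z1}) was obtained near 't Hooft's torus \cite{AP24,AP25}. It holds on every detuned torus. Indeed, by section \ref{sec:detuned}, the moduli space is a fixed number of translation orbits with the metric (\ref{norm}). The volume of each orbit is proportional to $V$, with a rational multiplicity that cannot vary continuously.

A reflection of $x_1$ maps the sector $Q=-1/N$ to the sector $Q=1/N$ of the mirror torus. Hence
\begin{equation}\label{lnZ}
\ln\frac{Z^T}{Z_0}=\frac{16\pi^2\Lambda^3V}{g^2}\Big[m\,e^{i\theta/N}(1+|m|^2\cK)
+m^*e^{-i\theta/N}(1+|m|^2\bar\cK)+O(|m|^5)\Big]+O(\Lambda^6)\,.
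\end{equation}
With the sign convention of \cite{AP25}, $\langle\tr\lambda\lambda\rangle=(g^2/V)\,\partial_m\ln Z^T$ and $\langle\tr\bar\lambda\bar\lambda\rangle=(g^2/V)\,\partial_{m^*}\ln Z^T$. This gives (\ref{cond}). Equations (\ref{scalar}) and (\ref{pseudo}) follow from $\bar\Psi\Psi=\lambda\lambda+\bar\lambda\bar\lambda$ and $-i\bar\Psi\gamma_5\Psi=i(\lambda\lambda-\bar\lambda\bar\lambda)$.

\smallskip\noindent
{\bf The factor of two.} In the propagator derived in \cite{AP25}, a normalized eigenfunction $\phi_j$ of $-D^2$ contributes to $\int\langle\tr\lambda\lambda\rangle$ the amount
\[
\frac{g^2m^*}{\omega_j^2+|m|^2}\,\frac{\|D\phi_j\|^2}{\omega_j^2}=\frac{g^2m^*}{\omega_j^2+|m|^2}\,.
\]
For the lowest mode this is of order $1/\Delta$, whereas appendix D.1.2 of \cite{AP25} treats it as of order $\Delta^0$. Adding it to the zero-mode term $g^2/m$ supplies the second $|m|^2\cK$. The factor of two is also required by $\partial_{m^*}\langle\tr\lambda\lambda\rangle=\partial_m\langle\tr\bar\lambda\bar\lambda\rangle$.

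\subsection{Tuned and nearly tuned tori}

At a tuned torus, the off-diagonal modes $w$ of section \ref{sec:low} have no quadratic action. They must be integrated exactly, like the constant modes on an untwisted torus \cite{Coste}. They form the hypermultiplet of \cite{ACP,Poppitz}.

The action above its topological value is $g^{-2}$ times the squared norm of the left side of (\ref{sd}). All components except the constant one along $Y$ are absorbed by shifting the massive modes. This leaves
\[
S_w=\frac{\|Y\|^2}{g^2}\,\big|\vec\zeta-\vec\chi(w)\big|^2\,.
\]
For $\Delta(\Phi)\lesssim g$, the typical size of $w^2$ is $g$, in units of the torus. The $U(1)$ generated by $Y$ forbids odd powers of $w$. Higher terms in the action, and the dependence of the massive determinants on $w$ and $\vec\zeta$, are therefore relative corrections of order $g$. The massive modes add only an $O(1)$ term to $\cK$, which will turn out to be of order $1/g$.

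There are six light fermion modes. The two undotted modes along $Y$ give a factor $m$. The Yukawa coupling pairs the two dotted modes along $Y$ with the two off-diagonal undotted modes, with squared eigenvalue $\|w\|^2/\|Y\|^2=2|\vec\chi|$. These four give $2|\vec\chi|+|m|^2$. The map $w\mapsto\vec\chi$ is the Hopf map, for which $d^4w\propto d^3\chi/|\vec\chi|$. Thus
\begin{equation}
Z_{1/N}\propto m\int d^3\chi\,\Big(1+\frac{|m|^2}{2|\vec\chi|}\Big)e^{-\|Y\|^2|\vec\chi-\vec\zeta|^2/g^2}
\propto m\Bigg[1+|m|^2\,\frac{{\rm erf}\big(\|Y\||\vec\zeta\,|/g\big)}{2|\vec\zeta\,|}\Bigg].
\end{equation}
The omitted constants do not depend on $\vec\zeta$ or $m$. They are fixed by matching to (\ref{Z1}) in the region $g\ll\Delta(\Phi)\ll1$. With (\ref{const}) and (\ref{sd}), this gives (\ref{erf}).

In \cite{AP25} the massless condensate appeared to vanish at $\Delta=0$, and this was recorded as a puzzle. That estimate evaluates the fermion determinant at $w=0$. The extra fermion zero modes are lifted for every $w\ne0$.

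\section{The limits $\R\times\T^3$, $\R^2\times\T^2$, and a small circle}\label{sec:limits}

{\bf The limit $\R\times\T^3$.} Summing (\ref{T0}) over $k_1$ gives
\[
\cT_0=V\varrho+L_1\sum_{\vec p}\sum_{j\ge1}\frac{e^{-jL_1|\vec p|}}{|\vec p\,|}\cos(j\vec p\cdot\vec t\,)\,,
\]
where $\vec p$ runs over the adjoint momenta on the twisted $\T^3$. One might expect the instanton core to add to $\cT$ a constant, independent of $L_1$. Equation (\ref{series}) shows that this constant is zero, so $\cK\to0$ exponentially. For a rectangular torus with $L_4>L_3$, for example,
\begin{equation}
\cK\simeq\frac{NL_1L_4}{2\pi}\Big[f_{0,1/N}\Big(\frac{iL_2}{NL_3}\Big)-2\Big]\,e^{-2\pi L_1/NL_4}\,.
\end{equation}
Exponentiating (\ref{lnZ}) in the dilute gas approximation, as in \cite{RTN,AP25}, gives the lowest energy in the sector of electric flux $e$:
\begin{equation}
E_e=\bar E-\frac{32\pi^2\Lambda^3|m|V_3}{g^2}\,\big[1+O(|m|^4)\big]\cos\frac{\theta+N\arg m+2\pi e}N\,.
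\end{equation}
The term linear in $|m|$ is the one dictated by holomorphy. The new statement is that there is no $|m|^3$ term at one loop, for any shape of $\T^3$.

\smallskip\noindent
{\bf The limit $\R^2\times\T^2$.} On a rectangular torus, let $L_1,L_2\to\infty$ at fixed ratio. A sublattice with $\vec p$ along $x_2$ lies in $\Gamma$ and is absent from (\ref{series}). All the other $|\vec p\,|$ are bounded below, and $L_*\to0$. Hence $\cK\to0$ again. The one-loop fugacity of the center vortex has no relative correction of order $|m|^2$.

\smallskip\noindent
{\bf A check on a small circle.} The following test of P4 is not part of the proof. Let $\ell_1$ have a small length $L$, at fixed $e^2,e^3,e^4$. The equation $\Box_{11}\cT=0$ says that $\cT$, averaged over the shears of $e^1$, is linear in $1/L$. So there can be no term of order $L$.

In this limit the instanton is a BPS monopole in a center-symmetric holonomy, with a Coulomb tail $\delta A_1$. There are two contributions of order $L$.
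\begin{enumerate}
\item The regularized coincident Green's function on $\R^3\times S^1$ depends on the holonomy through $\frac1{2L^2}\sum_{i\ne j}B_2\big(L(A_1^i-A_1^j)/2\pi\big)$, where $B_2$ is the periodic Bernoulli polynomial. Its second variation contributes $+\frac{NL}{4\pi^2}\int d^3x\,\tr(\delta A_1)^2$.
\item The massless Cartan modes scatter off the core. The Higgs profile is itself a zero-energy solution, and behaves as $\frac{2\pi}{NL}-\frac1{|\vec x|}$. The scattering length along the root is therefore $a_s=NL/2\pi$. This contributes $-\frac{a_s}{2\pi}\int d^3x\,\tr(\delta A_1)^2$.
\end{enumerate}
The two cancel, as P4 requires.

\appendix
\section{The functions $f_{\alpha\beta}$}\label{app:f}

The shifts of $\tau$, $\alpha$ and $\beta$ in (\ref{fmod}) follow term by term from (\ref{kappa}). For the inversion, write
\[
\kappa_{\alpha\beta}(\tau,z)=e^{\pi i(\alpha^2\tau+\alpha\beta+2\alpha z)}\,\kappa_{00}(\tau,z+\alpha\tau+\beta)\,,
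\]
where $\kappa_{00}=i\vartheta_1/\eta^3$. Jacobi's transformation formula gives
\[
\kappa_{\alpha\beta}(-1/\tau,z)=\tau^{-1}e^{\pi i\tau z^2}\kappa_{\beta,-\alpha}(\tau,\tau z)\,.
\]
At $z=0$, this maps $(\kappa,\kappa',\kappa'')$ to $(\kappa/\tau,\ \kappa',\ \tau\kappa''+\kappa/2\pi i)$. Also $E_2(-1/\tau)=\tau^2E_2+12\tau/2\pi i$. The two inhomogeneous terms in (\ref{f}) are $\mp3\kappa^2/(2\pi i\tau)$, and they cancel.

For $0<\alpha<1$, the only nonpositive power of $q$ in (\ref{f}) has $k=-\frac12$ in both factors. Its exponent is $(\alpha-\frac12)^2-\frac14=-\alpha(1-\alpha)$, and its coefficient is $[\frac14-(\alpha-\frac12)^2]e^{2\pi i(\alpha-1)\beta}$. For $\alpha=0$, the leading terms are $\kappa=2i\sin\pi\beta$, $\kappa'=\cos\pi\beta$ and $\kappa''=\kappa/4$, so $f_{0\beta}=2+O(q)$. This proves (\ref{fexp}).

\end{document}
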